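\documentclass[10pt, oneside]{amsart}
\usepackage[centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corox}[thmx]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathfrak D}
\newcommand{\GG}{\mathfrak G}
\newcommand{\St}{\mathfrak S}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\widehat\Sigma}

\begin{document}

\title{Destabilizing trisection diagrams for Gluck surgery}
\author{Claude}
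\date{Autonomous unpublished manuscript}

\begin{abstract}
Gay and Meier convert a genus $g$ doubly pointed trisection diagram for a 2--knot into a genus $g+1$ diagram for its Gluck surgery. They asked whether, for spins and twist-spins of non-trivial knots, the result is ever stabilized. We show that for the spin of any knot in any 3--manifold it is always stabilized, and that for knots in $S^3$ it is always standard. For twist-spins of knots in $S^3$, we show that it is standard after one stabilization. No stabilization is needed if one starts from a marked Heegaard diagram, and every knot has such a diagram.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,\Kk)$ be a \emph{2--knot}, that is, a smooth 2--sphere $\Kk$ in a closed, connected, oriented 4--manifold $X$, and suppose that $\Kk\cdot\Kk=0$. \emph{Gluck surgery} removes a neighborhood $S^2\times D^2$ of $\Kk$ and reglues it using the non-trivial loop of rotations of $S^2$~\cite{Glu62}; we write $X_*(\Kk)$ for the result. Every 2--knot has a doubly pointed trisection diagram~\cite{MZ18}, and the main theorem of Gay and Meier explains how to perform several surgeries directly on such a diagram. This paper concerns the following part of their theorem.

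\begin{theorem}[{\cite[Theorem C(2) and Remark 5.6]{GM}}]\label{thm:GM}
Let $\DD$ be a genus $g$ doubly pointed trisection diagram for $(X,\Kk)$. Tube the surface at the two points, and complete each cut system by closing up the arcs of an associated arced diagram in parallel across the tube. Then apply a Dehn twist about the meridian of the tube, of either sign, to any one of the three cut systems. The result is a genus $g+1$ trisection diagram for $X_*(\Kk)$.
\end{theorem}

We call these six diagrams the \emph{Gluck diagrams} of $\DD$. The main examples come from spinning. A genus $h$ doubly pointed Heegaard diagram $\Hh=(S,\delta,\eps,z,w)$ for a knot $K$ in a closed, connected, oriented 3--manifold $M$ gives a doubly pointed $(3h;h,h,h)$--trisection diagram $\DD_n$ for the $n$--twist-spin of $(M,K)$. The diagram $\DD_0$ is the one constructed by Meier~\cite{Mei18}. We derive $\DD_n$ in Section~\ref{sec:spun} by running the same construction with a monodromy. Fix one of the six choices in Theorem~\ref{thm:GM}, and let $\GG_n$ be the corresponding Gluck diagram of $\DD_n$.

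When $M=S^3$, every $\GG_n$ describes $S^4$~\cite{Glu62,Gor76,Pao78}. A diagram for $S^4$ is \emph{standard} if it is slide-diffeomorphic to a connected sum of genus one diagrams, and the four-dimensional Waldhausen Conjecture predicts that every diagram for $S^4$ is standard~\cite{MSZ16}. Gay and Meier proposed the Gluck diagrams of spun and twist-spun knots as potential counterexamples, and asked whether they are \emph{ever} stabilized when $K$ is non-trivial~\cite[Question~6.4]{GM}. Isoshima and Ogawa showed that $\GG_0$ is standard for a genus one diagram of the trefoil~\cite{IO23}, and Isoshima extended this to genus one diagrams of the torus knots $T_{p+1,p}$~\cite{Iso23}. These are the only earlier cases we know of.

We settle the question for spun knots completely. First, the extra genus in Theorem~\ref{thm:GM} can always be removed, whatever the ambient 3--manifold.

\begin{thmx}\label{thm:spun}
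For every doubly pointed Heegaard diagram of every knot $K\subset M$, the Gluck diagram $\GG_0$ is a stabilization of a $(3h;h,h,h)$--trisection diagram. The latter is obtained from $\DD_0$ by forgetting the two points and applying Dehn twists about at most $h$ disjoint curves to one cut system. If $[K]=0$ in $H_1(M;\Z_2)$, then no twists are needed.
\end{thmx}

The genus $3h$ cannot be lowered in general, nor can the twists be omitted; see Section~\ref{sec:examples}. Theorem~\ref{thm:spun} comes from a destabilization criterion, Proposition~\ref{prop:criterion}, that is not specific to spun knots.

\begin{thmx}\label{thm:standard}
For every doubly pointed Heegaard diagram of every knot in $S^3$, the Gluck diagram $\GG_0$ is standard.
\end{thmx}

Next we turn to twist-spins. Call $\Hh$ \emph{marked} if $z$ and $w$ are joined by an arc that misses $\delta$ and crosses $\eps$ exactly once. Such diagrams are familiar from knot Floer homology~\cite{OS04}: one starts with a Heegaard diagram for the knot exterior, adds a meridian of $K$ as the last $\eps$--curve, and places $z$ and $w$ on its two sides. Thus a knot of tunnel number $t$ has a marked diagram of genus $t+1$. A knot lying on a Heegaard torus also has an evident genus one diagram, which we call its \emph{torus diagram} (see Subsection~\ref{subsec:untwist}).

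\begin{thmx}\label{thm:twist}
Let $\Hh$ be a doubly pointed Heegaard diagram for a knot $K\subset M$, and let $n\in\Z$.
\begin{enumerate}
\item The diagrams $\GG_n$ and $\GG_0$ become slide-diffeomorphic after one (genus one) stabilization of each.
\item If $\Hh$ is marked, then $\GG_n$ and $\GG_0$ are slide-diffeomorphic.
\item The same is true if $\Hh$ is the torus diagram of $K\subset S$ and some curve on $S$ meets each of $K$ and $\eps$ exactly once.
\end{enumerate}
\end{thmx}

\begin{corox}\label{coro:twist}
Let $K\subset S^3$ and $n\in\Z$. For every $\Hh$, the diagram $\GG_n$ is standard after one stabilization. It is itself standard if $\Hh$ is marked, or if $\Hh$ is the torus diagram of $T_{p,q}$ with $p=|K\cap\eps|$ and $q\equiv\pm1\pmod p$. In particular, every knot in $S^3$ has a doubly pointed Heegaard diagram for which all of the $\GG_n$ are standard.
\end{corox}

We have not been able to decide whether the stabilization in Theorem~\ref{thm:twist}(1) can always be dropped; see Question~\ref{q:last}.

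\subsection*{Organization}

Section~\ref{sec:twists} collects the facts about Dehn twists and handlebodies that take the place of explicit handleslides. In Section~\ref{sec:gluck}, we express Gluck diagrams in these terms and prove the destabilization criterion. In Section~\ref{sec:spun}, we construct the diagrams $\DD_n$ and establish their symmetries. The main results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains examples.

\section{Trisection diagrams and Dehn twists}\label{sec:twists}

We refer to~\cite{GK16,GM} for the basic theory of trisections and doubly pointed diagrams. Let $\Sigma$ be a closed, connected, oriented surface. A \emph{handlebody on $\Sigma$} is a handlebody with boundary $\Sigma$, considered up to diffeomorphism rel.\ boundary. Equivalently, it is a cut system up to handleslides, so the mapping class group of $\Sigma$ acts on the handlebodies on $\Sigma$. A multicurve \emph{bounds in $H$} if each of its components bounds a disk in $H$. We write $T_x$ for the right-handed Dehn twist about a curve $x$.

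A \emph{triple} $(A,B,C)$ consists of three handlebodies on one surface. We write $\cong$ when an orientation-preserving diffeomorphism carries one triple to another, respecting the order. For trisection diagrams, this is slide-diffeomorphism. Let $\St_\alpha$ be the genus one diagram for $S^4$ in which the $\beta$-- and $\gamma$--curves are parallel, and define $\St_\beta$ and $\St_\gamma$ likewise. A \emph{stabilization} is a connected sum with one of these.

Let $\Sigma/m$ denote the result of compressing $\Sigma$ along a multicurve $m$. Suppose that a non-separating curve $u$ either bounds in $H$ or crosses once some curve that bounds in $H$. Then $H$ induces a handlebody $H/u$ on $\Sigma/u$, by cutting along a disk in the first case and by attaching a 2--handle in the second. A curve that misses $u$ and bounds in $H$ also bounds in $H/u$.

\begin{lemma}\label{lem:destab}
Suppose that $u$ bounds in $A$, that $d$ bounds in both $B$ and $C$, and that $u$ and $d$ cross once. Then $(A,B,C)\cong(A/u,B/u,C/u)\#\St_\alpha$. The same holds with the colors permuted.
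\end{lemma}

\begin{proof}
The boundary of a neighborhood of $u\cup d$ bounds in all three handlebodies, so it splits off a summand $\St_\alpha$. The cut systems of the other summand miss $u$, so they are cut systems for $A/u$, $B/u$, and $C/u$.
\end{proof}

Call a diffeomorphism of $\Sigma$ \emph{$m$--trivial} if it is the identity near the multicurve $m$ and induces a diffeomorphism of $\Sigma/m$ that is isotopic to the identity. For example, $T_xT_{x'}^{-1}$ is $m$--trivial if $x$ and $x'$ miss $m$ and are parallel in $\Sigma/m$.

\begin{lemma}\label{lem:twists}\
\begin{enumerate}
\item An $m$--trivial diffeomorphism preserves every handlebody in which $m$ bounds.
\item If $x$, $y$, and $x'$ cobound a pair of pants, then $\Phi=T_{x'}T_x^{-1}T_y^{-1}$ preserves every handlebody in which at least one of $x$ and $y$ bounds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cut the handlebody along disks bounded by $m$. The induced diffeomorphism of $\Sigma/m$ extends over what remains, using a collar. It is the identity on the scars of the disks, so it extends over the original handlebody. For (2), suppose by symmetry that $y$ bounds. Both $T_{x'}T_x^{-1}$ and the twist about a parallel copy of $y$ are $y$--trivial, so (1) applies.
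\end{proof}

The map $\Phi$ in (2) is the \emph{eyeglass twist} with \emph{lenses} $x$ and $y$, well known from the study of Goeritz groups~\cite{FS18}. Up to twisting about $y$, it drags the hole $y$ once around the annulus between $x$ and $x'$. Consequently, if a curve $\mu$ meets the pair of pants in a single arc from $x$ to $x'$, then $\Phi(\mu)$ and $\Phi^{-1}(\mu)$ are the two curves obtained by sliding $\mu$ over $y$ inside the pair of pants, one from each side of $\mu$.

The next lemma is the key to the spun case.

\begin{lemma}\label{lem:pants}
Let $(A,B,C)$ be a triple, and let $P$ be a pair of pants whose boundary curves $a$, $b$, and $c$ bound in $A$, $B$, and $C$, respectively. Let $d$ and $d'$ be curves that bound in $B$ and that, together with $b$, cobound a pair of pants $P'$ with $P\cap P'=b$. Then, for every $r\in\Z$,
$$(A,B,T_d^rC)\cong(A,B,T_{d'}^rT_b^{r}C)\cong(A,B,T_{d'}^rT_b^{-r}C).$$
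\end{lemma}

\begin{proof}
In the four-holed sphere $P\cup P'$, choose a curve $x$ separating $d'\cup a$ from $d\cup c$. After compressing along $c$, the curve $d$ is parallel to $x$, and $a$ is parallel to $b$. By Lemma~\ref{lem:twists}(1), we have $T_d^rC=T_x^rC$ and $T_a^rC=T_b^rC$. The eyeglass twist $\Phi=T_xT_{d'}^{-1}T_a^{-1}$ preserves $A$, since $a$ bounds in $A$, and it preserves $B$, since $d'$ bounds in $B$. Its three factors commute, so
$$T_d^rC=T_x^rC=\Phi^rT_{d'}^rT_a^rC=\Phi^rT_{d'}^rT_b^rC.$$
This proves the first equivalence. The hypotheses are symmetric in $d$ and $d'$, and they still hold with $T_b^{-r}C$ in place of $C$. With these two changes, the first equivalence reads $(A,B,T_{d'}^rT_b^{-r}C)\cong(A,B,T_d^rC)$.
\end{proof}

\begin{remark}
Pairs of pants with one cuff of each color appear in the five-chains of Aranda and Zupan~\cite{AZ25}, who relate them to surgery on loops and observe them in Meier's diagrams for spun lens spaces. Capping off $P$ with three disks gives a 2--sphere. Lemma~\ref{lem:pants} can then be viewed as a diagrammatic form of the additivity of Gluck surgery under tubing spheres together; compare~\cite{HMY00}.
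\end{remark}

\section{Gluck diagrams}\label{sec:gluck}

Let $\DD=(\Sigma;\alpha,\beta,\gamma;z,w)$ be a doubly pointed $(g;k_1,k_2,k_3)$--trisection diagram for a 2--knot of square zero. Let $\hS$ be obtained by tubing $\Sigma$ at $z$ and $w$, and let $\mu$ be the meridian of the tube. A \emph{common dual} for two handlebodies on $\hS$ is a curve that bounds in both and crosses $\mu$ once.

Closing up the three arcs of an arced diagram for $\DD$ by parallel arcs in the tube gives a triple $(A,B,C)$ on $\hS$, which we call the \emph{surgery triple} of $\DD$. (It is the diagram for sphere surgery given in~\cite{GM}.) The curves $\alpha$, $\beta$, and $\gamma$ bound in $A$, $B$, and $C$, respectively. By the definition of an arced diagram, the first two arcs can be made to coincide by slides, as can the last two. So $(A,B)$ and $(B,C)$ each have a common dual. These properties let us recognize the surgery triple without drawing arcs.

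\begin{lemma}\label{lem:recognize}
Let $(A',B',C')$ be a triple on $\hS$ in which $\alpha$, $\beta$, and $\gamma$ bound, respectively. If $(A',B')$ and $(B',C')$ each have a common dual, then a power of $T_\mu$ carries $(A,B,C)$ to $(A',B',C')$.
\end{lemma}

\begin{proof}
Cutting $A'$ along the $\alpha$--disks leaves a solid torus. The curve $\mu$ is a longitude of this solid torus, because its class in $H_1(A')$ is primitive. The same is true of $A$, so $A'=T_\mu^iA$ for some $i$. Similarly, $B'=T_\mu^jB$ and $C'=T_\mu^kC$. If $d$ is a common dual for $(A,B)$, then $T_\mu^id$ and $T_\mu^jd$ are both null-homologous in $A'\cup_{\hS}B'$, so $(i-j)[\mu]=0$ there. On the other hand, a common dual for $(A',B')$ gives a sphere that meets $\mu$ once. Hence $i=j$, and similarly $j=k$.
\end{proof}

The Gluck diagrams of $\DD$ are $(T_\mu^eA,B,C)$, $(A,T_\mu^eB,C)$, and $(A,B,T_\mu^eC)$, where $e=\pm1$. The last of these has type $(g+1;k_1+1,k_2,k_3)$.\footnote{In the arXiv version of~\cite[Theorem~C(2)]{GM}, all three $k_i$ are listed as increasing. Only one does, since Gluck surgery preserves the Euler characteristic.}

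\begin{proposition}\label{prop:criterion}
Let $P_1,\dots,P_s\subset\hS\setminus\mu$ be disjoint pairs of pants with $\partial P_j=a_j\cup b_j\cup c_j$, where $a_j\in\alpha$, $b_j\in\beta$, and $c_j\in\gamma$. Suppose that a common dual $d$ for $(B,C)$ can be turned into a common dual $d'$ for $(A,B)$ by a sequence of slides over the $b_j$, taking place in the complement of the interiors of the pairs of pants. Let $f_j\in\{0,1\}$ be the parity of the number of slides over $b_j$, and let $\Theta=\prod_jT_{b_j}^{f_j}$. Then, for $e=\pm1$,
$$(A,B,T_\mu^eC)\cong(\Sigma;\alpha,\beta,\Theta\gamma)\#\St_\gamma.$$
\end{proposition}

\begin{proof}
Let $C_\mu$ be the handlebody on $\hS$ with cut system $\gamma\cup\mu$. The handlebody $C$ has a cut system $\gamma'\cup d$ with $\gamma'$ disjoint from $d\cup\mu$. Both $\gamma$ and $\gamma'$ are cut systems for $C/\mu$, so $\gamma'\cup\mu$ is a cut system for $C_\mu$. Since $d$ and $\mu$ cross once, we have $T_\mu^e(d)=T_d^{-e}(\mu)$. Therefore
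$$T_\mu^eC=T_d^{-e}C_\mu.$$

Every curve in the sequence from $d$ to $d'$ bounds in $B$. Moreover, the $c_j$ bound in any handlebody obtained from $C_\mu$ by twisting about the $b_j$. We can therefore apply Lemma~\ref{lem:pants}, with $r=-e$, once for each slide. Each slide over $b_j$ contributes a factor $T_{b_j}^{\pm1}$ whose sign we are free to choose, and we choose these signs to have sum $f_j$. This gives
$$(A,B,T_d^{-e}C_\mu)\cong(A,B,T_{d'}^{-e}\Theta C_\mu)\cong(A,B,\Theta C_\mu),$$
where the last step uses that $T_{d'}$ preserves $A$ and $B$. Finally, $\mu$ bounds in $\Theta C_\mu$ and crosses $d'$ once. By Lemma~\ref{lem:destab}, the last triple is the connected sum of $\St_\gamma$ with $(A/\mu,B/\mu,\Theta C_\mu/\mu)=(\Sigma;\alpha,\beta,\Theta\gamma)$.
\end{proof}

\section{Spun and twist-spun knots and their diagrams}\label{sec:spun}

In this section, we describe the diagrams $\DD_n$ in terms of arcs in a 3--manifold. We write $N(\cdot)$ for a regular neighborhood, and we smooth corners without comment.

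\subsection{Tunnel triples}

Let $W$ be a compact, oriented 3--manifold with connected boundary. A \emph{tunnel triple} in $W$ consists of three disjoint systems $\tau_1,\tau_2,\tau_3$ of properly embedded arcs such that the exterior of the union of any two systems is a handlebody. Let $U$ be the exterior of all three. The surface $\partial U$ is obtained from $\partial W$ by adding one \emph{tube} for each arc. Let $m_i\subset\partial U$ be the meridians of the tubes of $\tau_i$, and let $Q_i=N(\tau_i)\cap\partial W$ be their \emph{feet}.

The surface $\partial U/m_1$ bounds the exterior of $\tau_2\cup\tau_3$. Attaching 1--handles to this exterior along $Q_1$ gives a handlebody $H_1$ on $\partial U$ in which $m_1$ bounds. Define $H_2$ and $H_3$ in the same way. We will often use the following immediate consequence of the definition.
\begin{equation}\label{eq:disk}
\text{A curve that bounds a disk in $U$ and misses $m_i$ bounds in $H_i$.}
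\end{equation}

Let $\Hh=(S,\delta,\eps,z,w)$ be a genus $h$ doubly pointed Heegaard diagram for $(M,K)$, with $M=H_\delta\cup_SH_\eps$. Write $H_\eps$ as a ball with $h$ 1--handles attached, whose belt circles are the curves $\eps_j$. The knot meets $H_\eps$ in an unknotted arc in the ball. Let $(M^\circ,K^\circ)$ be the result of removing the interior of the ball, and let $F=\partial M^\circ$.

Let $\Delta$ be an equilateral triangle with vertices $p_1,p_2,p_3$, and let $D_i$ be a small disk centered at $p_i$. Identify each 1--handle with $[0,1]\times(\Delta\cup D_1\cup D_2\cup D_3)$. Let $\tau_i\subset M^\circ$ consist of the $h$ arcs $[0,1]\times\{p_i\}$, with neighborhoods $[0,1]\times D_i$. We place $\eps$ and the $m_i$ at level $1/2$. Up to isotopy, these arcs do not depend on the identifications, since twisting along a handle can be undone by rotating one of its ends. The surface $\Sigma=\partial U$ has genus $3h$.

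The lateral boundary of the $j$th handle consists of three \emph{strips}, one on each tube, alternating with three \emph{rectangles} that lie over the sides of $\Delta$. The rectangles are properly embedded disks in $U$. Let $\ell_{i,j}$ be the boundary of the rectangle opposite $p_i$, and let $\ell_i=\bigcup_j\ell_{i,j}$. The part of $\Sigma$ lying in $[0,1]\times\Delta$ is a pair of pants $P_j$ with
$$\partial P_j=\ell_{1,j}\cup\ell_{2,j}\cup\ell_{3,j}.$$
Thus $\Sigma$ is obtained from $S$ by deleting the rectangles and inserting the $P_j$. A multicurve $x\subset S$ can be isotoped near the handles so that it misses the rectangles and runs over each handle along the $i$th strip. We write $x^i$ for any multicurve on $\Sigma$ obtained in this way. It misses the $P_j$, and it misses $m_k$ for $k\neq i$.

Cutting the exterior of $\tau_2\cup\tau_3$ along the rectangles bounded by $\ell_1$ leaves a copy of $H_\delta$, and similarly for the other two pairs. So $(\tau_1,\tau_2,\tau_3)$ is a tunnel triple in $M^\circ$, and its handlebodies have the cut systems
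$$\alpha=m_1\cup\ell_1\cup\delta^2,\qquad\beta=m_2\cup\ell_2\cup\delta^3,\qquad\gamma=m_3\cup\ell_3\cup\delta^1.$$
These are the curves found in the proof of~\cite[Theorem~1.4]{Mei18}.

\begin{lemma}\label{lem:S3}
If $M=S^3$, then the unpointed diagram $(\Sigma;\alpha,\beta,\gamma)$ is standard.
\end{lemma}

\begin{proof}
The triple $(H_1,H_2,H_3)$ is defined without reference to $\delta$, and we claim that it is unchanged by handleslides of $\eps$. First, consider a slide of one arc of $\tau_i$ over another arc of $\tau_i$, along a path in $F$ that avoids all other feet. It is realized by an ambient isotopy of $M$ that carries $U$ to the new exterior and is stationary near the other two systems of arcs. This isotopy identifies the old and new $H_k$ for $k\neq i$. Its effect on $H_i$ is to slide one 1--handle over another. So the triple is unchanged.

A handleslide of $\eps$ corresponds to sliding the core of one handle of $H_\eps$ over the core of another. This slide can be carried out within a thin band $R$, transverse to $F$, that contains the two cores and the sliding path. After an isotopy, the three copies of the two cores lie in three parallel copies of $R$, one for each $\tau_i$. Performing the slide in each copy produces the tunnel triple of the new cut system. This proves the claim.

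By Waldhausen's theorem~\cite{Wal68}, we may now assume that $\delta_j$ crosses $\eps_j$ once and misses the other $\eps$--curves. The cores of the handles then form a trivial tangle in the ball $M^\circ$. So does $\tau_1\cup\tau_2\cup\tau_3$, as one sees by taking three parallel copies of each bridge disk. Thus $\Sigma$ is a connected sum of $3h$ tori. Each contains one curve of some $m_i$ and a dual curve that, by~\eqref{eq:disk}, bounds in the other two handlebodies. Hence the diagram is $\#^h(\St_\alpha\#\St_\beta\#\St_\gamma)$.
\end{proof}

\subsection{Twist-spinning}

The \emph{$n$--twist-spin} of $(M,K)$ is obtained by gluing $(M^\circ,K^\circ)\times S^1$ to $(F,\{z,w\})\times D^2$, using a map that rotates $F$ through $n$ full turns about the poles $z$ and $w$ as one goes around $S^1$~\cite{Zee65,Mei18}. The direction of rotation is a convention that will not matter to us.

\begin{definition}\label{def:Dn}
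Let $\nu\subset F$ be a curve separating $\{z\}\cup Q_1$ from $\{w\}\cup Q_2\cup Q_3$. We set
$$\DD_n=(\Sigma;\alpha,\beta,T_\nu^n\gamma;z,w).$$
\end{definition}

We will see in Lemma~\ref{lem:symmetry} that the choice of $\nu$ is immaterial.

\begin{proposition}\label{prop:Dn}
The diagram $\DD_n$ describes a 1--bridge $(3h;h,h,h)$--trisection of the $n$--twist-spin of $(M,K)$.
\end{proposition}

\begin{proof}
Identify $F$ with the round sphere so that $z$ and $w$ are the north and south poles and $\nu$ is the equator. Choose a collar $F\times[0,1]$ of $F=F\times\{0\}$ in which $K^\circ$ and the $N(\tau_i)$ are vertical. Let $\rho\colon[0,1]\to[0,1]$ equal $1$ near $0$ and $0$ near $1$. Let $\phi$ rotate $F\times\{t\}$ through the angle $2\pi n\rho(t)$ and be the identity off the collar. The $n$--twist-spin $(X,\Kk)$ is the open book with page $(M^\circ,K^\circ)$, binding $F$, and monodromy $\phi$.

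Throughout this proof, $\{i,j,k\}=\{1,2,3\}$. Three pages $M_1,M_2,M_3$ cut $X$ into pieces $Y_1,Y_2,Y_3$, with $M_i=Y_j\cap Y_k$. Each $Y_i$ is a product $M^\circ\times[-1,1]$ with $F\times[-1,1]$ collapsed to $F$. We choose these product structures to agree on $M_1$ and $M_2$ and to differ by $\phi$ on $M_3$. Let $N_i=N(\tau_i)\times[-1,1]\subset Y_i$. The sets $N_j\cap M_i$ and $N_k\cap M_i$ are disjoint. For $i=3$, this holds because they are $\phi(N(\tau_1))$ and $N(\tau_2)$, which within the collar lie over opposite hemispheres.

Cut each $N_i$ in half along $N(\tau_i)\times\{0\}$. Let $X_i$ be the union of $\overline{Y_i\setminus N_i}$ with those halves of $N_j$ and $N_k$ that are adjacent to $Y_i$. The first piece is diffeomorphic to $H_\delta\times[-1,1]$, and the halves are 4--balls attached to it along disjoint 3--balls. Hence $X_i\cong\natural^h(S^1\times B^3)$. The disk $\Kk\cap X_i=K^\circ\times[-1,1]$ is trivial, since $K^\circ$ is boundary parallel in $H_\delta$.

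The triple intersection of the $X_i$ is $F$ with the tubes of each $N(\tau_i)\times\{0\}$ added, which is $\Sigma$. Apart from collars on the tubes, $X_j\cap X_k$ is the union of $\overline{M_i\setminus(N_j\cup N_k)}$ with the 1--handles $N(\tau_i)\times\{0\}$, and it meets $\Kk$ in $K^\circ$. For $i=1,2$, this is $H_i$. The arc $K^\circ$ is trivial in the complement of the disks bounded by $\alpha$, respectively $\beta$.

It remains to treat $i=3$. Let $\sigma\colon F\to[0,1]$ be a function of latitude that equals $1$ to the north of a thin band around $\nu$ and $0$ to the south of it. Let $\psi$ rotate each point $(x,t)$ of the collar through the angle $2\pi n\sigma(x)\rho(t)$ and be the identity elsewhere. Then $\psi$ preserves $K^\circ$, agrees with $\phi$ on $N(\tau_1)$, and is the identity on $N(\tau_2)$. For the appropriate direction of rotation, it restricts to $T_\nu^n$ on $F$. So $\psi$ carries the exterior of $\tau_1\cup\tau_2$ to $\overline{M_3\setminus(N_1\cup N_2)}$, inducing $T_\nu^n$ on $\Sigma/m_3$. The third pointed cut system is therefore $T_\nu^n\gamma$.
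\end{proof}

\begin{remark}
The construction above is essentially Meier's, and Kegel and Schm\"aschke trisect general open books~\cite{KS23}. The diagrams for twisted spins drawn in those two papers do not agree~\cite[Remark~4.5]{KS23}. We use neither picture, and for $n\neq0$ our results refer to Definition~\ref{def:Dn}.
\end{remark}

\subsection{The surgery triple of a twist-spin}\label{subsec:surgerytriple}

Let $E$ be the exterior of $K^\circ$ in $M^\circ$, which is also the exterior of $K$ in $M$. The torus $\partial E$ is $F$ tubed at $z$ and $w$, and $\mu$ is the meridian of this tube. Cutting $\partial E$ along $\mu$ gives an annulus $Z$ with boundary curves $\mu_z$ and $\mu_w$.

For later use, consider any tunnel triple in $E$ whose feet miss $\mu$, and write $(A,B,C)$ for $(H_1,H_2,H_3)$. Call a core curve $\nu$ of $Z$ \emph{admissible} if it separates $\mu_z\cup Q_1$ from $Q_2\cup Q_3\cup\mu_w$. Given such a curve, choose a disjoint core $\nu'$ so that
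$$\mu_z,\ Q_1,\ \nu,\ Q_2,\ \nu',\ Q_3,\ \mu_w$$
occur in this order along $Z$. Set $\Lambda=T_\nu T_\mu^{-1}$ and $\Omega=T_\nu T_{\nu'}^{-1}$. These maps commute. The maps $\Lambda$, $\Omega$, and $\Lambda\Omega^{-1}$ are $m_1$--trivial, $m_2$--trivial, and $m_3$--trivial, respectively. By Lemma~\ref{lem:twists},
\begin{equation}\label{eq:invariance}
\Lambda A=A,\qquad\Omega B=B,\qquad C_n:=\Lambda^nC=\Omega^nC.
\end{equation}

Now take the tunnel triple coming from $\Hh$. It is a tunnel triple in $E$, with surface $\hS$, because $H_\delta\setminus N(K^\circ)$ is a handlebody. A bridge disk for $K^\circ$ that misses $\delta$ gives a disk in this handlebody whose boundary $d$ crosses $\mu$ once. By~\eqref{eq:disk} and~\eqref{eq:invariance}, the curves $d^3$, $\Omega^nd^1$, and $\Lambda^nd^2$ are common duals for $(A,B)$, $(B,C_n)$, and $(C_n,A)$. Also, $\alpha$, $\beta$, and $T_\nu^n\gamma=\Lambda^n\gamma$ bound in $A$, $B$, and $C_n$. By Lemma~\ref{lem:recognize}, \emph{we may take $(A,B,C_n)$ as the surgery triple of $\DD_n$.}

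\begin{lemma}\label{lem:symmetry}
For any tunnel triple as above, $(A,B,C_n)$ is independent of the admissible curve $\nu$, up to diffeomorphisms preserving $\mu$. For the tunnel triple coming from $\Hh$, it is also equivalent, by such diffeomorphisms, to its cyclic permutations.
\end{lemma}

\begin{proof}
Let $f$ and $f'$ be diffeomorphisms of $Z$ that are the identity on $\partial Z$ and on all feet; we extend them over the tubes by the identity. Suppose that they are isotopic rel.\ $\partial Z\cup Q_1$ and also isotopic rel.\ $\partial Z\cup Q_2$. We claim that a diffeomorphism preserving $\mu$ carries $(A,B,fC)$ to $(A,B,f'C)$.

The components of $\mathrm{Diff}(Z,\partial Z)$ are contractible. By the Birman exact sequence, the class of $f'f^{-1}$ rel.\ $\partial Z\cup Q_1\cup Q_2$ is therefore given by a framed pure braid in $Z$ whose sub-braids on $Q_1$ and on $Q_2$ are both trivial. The framed configuration space for $Q_1\cup Q_2$ is obtained from the product of those for $Q_1$ and $Q_2$ by deleting the codimension two submanifolds where a point of one kind meets a point of the other. By general position, the braid is a product of meridians of these submanifolds. Each meridian is the class of a map $(T_xT_{\partial q_1}^{-1}T_{\partial q_2}^{-1})^{\pm1}$, where $x$ bounds a neighborhood of two feet $q_1\subset Q_1$ and $q_2\subset Q_2$ and an arc joining them. We may choose the arc to miss $Q_3$. This map is then an eyeglass twist (or its inverse) with one lens in $m_1$ and one in $m_2$, so it preserves $A$, $B$, and $\mu$. Let $\Phi$ be the product of these maps. Then $(\Phi f)^{-1}f'$ is $m_3$--trivial, so $f'C=\Phi fC$. This proves the claim, which also holds with the indices permuted.

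Represent $\Lambda$ by $T_\nu T_{\mu_z}^{-1}$. This map is isotopic to the identity rel.\ $\partial Z\cup Q_2$, and to $T_{\mu_w}T_{\mu_z}^{-1}$ rel.\ $\partial Z\cup Q_1$. Neither class depends on $\nu$, so the first statement follows from the claim.

For the second statement, rotate the triangles $\Delta$ so that $(\tau_1,\tau_2,\tau_3)$ goes to $(\tau_3,\tau_1,\tau_2)$. This carries $(A,B,\Lambda^nC)$ to $(C,A,\Gamma^nB)$, where $\Gamma=T_{\nu''}T_{\mu_z}^{-1}$ and $\nu''$ separates $\mu_z\cup Q_3$ from $Q_1\cup Q_2\cup\mu_w$. On the other hand, $\Lambda^{-n}$ carries $(A,B,\Lambda^nC)$ to $(A,\Lambda^{-n}B,C)$. Represent $\Lambda^{-1}$ by $T_{\mu_w}T_\nu^{-1}$. Then $\Lambda^{-1}$ and $\Gamma$ are both isotopic to the identity rel.\ $\partial Z\cup Q_1$, and both are isotopic to $T_{\mu_w}T_{\mu_z}^{-1}$ rel.\ $\partial Z\cup Q_3$. By the claim, $(A,\Lambda^{-n}B,C)$ is equivalent to $(A,\Gamma^nB,C)$, which is a cyclic permutation of $(C,A,\Gamma^nB)$.
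\end{proof}

\section{Gluck surgery on spun and twist-spun knots}\label{sec:proofs}

By Lemma~\ref{lem:symmetry}, changing the color that is twisted in Theorem~\ref{thm:GM} changes $\GG_n$ only by a cyclic relabeling. We therefore fix $e=\pm1$ and take
$$\GG_n=(A,B,T_\mu^eC_n).$$

\subsection{Proofs of Theorems~\ref{thm:spun} and~\ref{thm:standard}}

\begin{proof}[Proof of Theorem~\ref{thm:spun}]
The pairs of pants $P_1,\dots,P_h$ have one boundary curve in each of $\alpha$, $\beta$, and $\gamma$, with $b_j=\ell_{2,j}$. The curve $d^1$ is a common dual for $(B,C)$. It has $|d\cap\eps_j|$ strands on the first strip of the $j$th handle. Move these strands, one at a time, across the rectangle between the first and third strips. On $\hS$, each move is a slide over $\ell_{2,j}$ that avoids the interiors of the pairs of pants. The resulting curve is of the form $d^3$, so it is a common dual for $(A,B)$. By Proposition~\ref{prop:criterion},
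$$\GG_0\cong(\Sigma;\alpha,\beta,\Theta\gamma)\#\St_\gamma,$$
where $\Theta$ is the product of the twists about those $\ell_{2,j}$ for which $|d\cap\eps_j|$ is odd. Since $\GG_0$ has type $(3h+1;h+1,h,h)$, the first summand has type $(3h;h,h,h)$.

Counting intersections with the $\eps_j$ identifies $H_1(M;\Z_2)$ with the quotient of $\Z_2^h$ by the classes of the $\delta$--curves, and $[K]$ is represented by the vector $(|d\cap\eps_j|)_j$. If $[K]=0$, then we can slide $d$ over $\delta$--curves, along bands missing $\mu$, until every $|d\cap\eps_j|$ is even. For this choice of $d$, the map $\Theta$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
By Theorem~\ref{thm:spun}, $\GG_0\cong(\Sigma;\alpha,\beta,\gamma)\#\St_\gamma$. This is standard by Lemma~\ref{lem:S3}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twist}}\label{subsec:untwist}

The proof follows from three lemmas. The first two apply to any tunnel triple in $E$ as in Subsection~\ref{subsec:surgerytriple}, and we continue to write $\GG_n=(A,B,T_\mu^eC_n)$ in that generality. The mechanism is a diagrammatic relative of the fishtail trick~\cite[Lemma~2.2]{Gom10}, in which a $(\pm1)$--framed 2--handle absorbs twisting along a torus.

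Call a diffeomorphism $\Phi$ of $\partial U$ a \emph{sweep} if it preserves $B$, $C$, and every handlebody in which $m_1$ bounds, and if $\Phi(\mu)$ is isotopic to an admissible curve.

\begin{lemma}\label{lem:sweep}
If there is a sweep, then $\GG_n\cong\GG_0$ for all $n$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a sweep. By Lemma~\ref{lem:symmetry}, we may assume that $\nu=\Phi(\mu)$. Let $\Phi_n=\Omega^n\Phi\Omega^{-n}$. By~\eqref{eq:invariance}, this map preserves $B$ and $C_n$. It preserves $A$, because $m_1$ bounds in $\Omega^{-n}A$. It takes $\mu$ to $\nu$, because $\Omega$ fixes both curves. Hence $\Phi_n$ carries $\GG_n$ to
$$(A,B,T_\nu^eC_n)=(A,B,T_\mu^e\Lambda^eC_n)=\GG_{n+e}.$$
This holds for every $n$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:trivialarc}
Suppose that a curve $v$ bounds in $B$ and $C$, crosses $\mu$ once, runs once over one tube of $\tau_1$, and misses all other tubes. Then there is a sweep.
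\end{lemma}

\begin{proof}
Let $u\in m_1$ be the meridian of this tube, let $q_+$ and $q_-$ be its feet, and let $\eta=v\cap\partial E$. The arc $\eta$ joins $q_+$ to $q_-$ and crosses $\mu$ once. Complete it, through these two feet, to a curve $\lambda\subset\partial E$ that crosses $\mu$ once and misses all other feet. Let $\lambda_+$ and $\lambda_-$ be the boundary curves of a thin annular neighborhood of $\lambda\cup q_+\cup q_-$ in $\partial E$. In $\partial U$, they cobound a twice-punctured torus in which $u$ and $v$ are non-separating. So $\Phi_0=(T_{\lambda_+}T_{\lambda_-}^{-1})^{\pm1}$ is both $u$--trivial and $v$--trivial. It therefore preserves $B$, $C$, and every handlebody in which $m_1$ bounds.

The map $\Phi_0$ drags $q_+$ and $q_-$ once around $\lambda$. With the correct sign, $\mu_0=\Phi_0(\mu)$ is obtained from $\mu_z$ by pushing a finger into $Z$, along $\lambda$, past both of these feet. Thus $\mu_0$ satisfies the case $r=0$ of the following conditions on a core $\mu_r$ of $Z$.
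\begin{itemize}
\item The feet between $\mu_z$ and $\mu_r$ are $q_+$, $q_-$, and $r$ other feet in $Q_1$.
\item The curve $v$ crosses $\mu_r$ once, and it meets the annulus $Z_r$ between $\mu_r$ and $\mu_w$ in a single spanning arc.
\end{itemize}

Suppose that $Z_r$ contains a foot $q\subset Q_1$. Join $\partial q$ to $v$ by an arc in $Z_r$ whose interior misses $v$ and all feet. A neighborhood of the union of $v$, $\partial q$, and this arc is a pair of pants, which $\mu_r$ meets in a single arc. The corresponding eyeglass twist has lenses $v$ and $\partial q$. By Lemma~\ref{lem:twists}(2), it preserves $B$, $C$, and every handlebody in which $m_1$ bounds. Either this twist or its inverse pushes a finger of $\mu_r$ into $Z_r$, alongside $v$ and then along the arc, past $q$. Call that map $\Phi_{r+1}$. The curve $\mu_{r+1}=\Phi_{r+1}(\mu_r)$ again satisfies the two conditions.

When no foot of $Q_1$ remains in $Z_r$, the curve $\mu_r$ is admissible, and $\Phi_r\cdots\Phi_1\Phi_0$ is a sweep.
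\end{proof}

Now suppose that $S$ is a Heegaard torus and that $K\subset S$ is an essential curve. Choose a short subarc of $K$ missing $\eps$, with endpoints $z$ and $w$. Push this subarc into $H_\eps$ and the rest of $K$ into $H_\delta$. The \emph{torus diagram} of $K$ is the doubly pointed diagram of this 1--bridge position.

\begin{lemma}\label{lem:torus}
If $\Hh$ is the torus diagram of $K\subset S$, and a curve $x\subset S$ crosses each of $K$ and $\eps$ once, then the tunnel triple coming from $\Hh$ has a sweep.
\end{lemma}

\begin{proof}
We may assume that $x$ crosses $K$ in the short subarc. Since $x$ is a longitude of $H_\eps$, we can shrink $H_\eps$ to a neighborhood of $x$, keeping $K$ in 1--bridge position. The ball of $H_\eps$ becomes a neighborhood of the point $x\cap K$, and the core of the 1--handle becomes $x\cap E$. With $K$ back on $S$, this core is a spanning arc of the annulus $R=S\cap E$. Each component of $\partial R$ crosses $\mu$ once. If the two components are oriented in parallel in $R$, then they cross $\mu$ in the same direction, since both follow $K$.

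After an isotopy supported near the handle, $\tau_1$, $\tau_2$, and $\tau_3$ lie on three parallel copies of $R$. Choose a neighborhood $S^1\times[0,1]\times[-2,2]$ of the first copy that misses $N(\tau_2\cup\tau_3)$, with $N(\tau_1)\subset S^1\times[0,1]\times[-1,1]$. Rotate the $S^1$ factor through an angle that depends on the last coordinate, vanishes near $\pm2$, and is one full turn on $[-1,1]$. This defines a diffeomorphism of $E$ that is the identity on each $N(\tau_i)$. So its restriction $\Phi$ to $\hS$ preserves $B$ and $C$. It is $m_1$--trivial, being a product of two pairs of opposite twists that cancel in $\hS/m_1$.

Finally, $\Phi$ pushes two fingers of $\mu$ in the same direction, one past each foot of $\tau_1$ and past no other feet. For the correct direction of rotation, $\Phi(\mu)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Part (3) follows from Lemmas~\ref{lem:sweep} and~\ref{lem:torus}. If $\Hh$ is marked, then we can choose $d$ to cross $\eps$ once. Lemma~\ref{lem:trivialarc} applies with $v=d^1$, and Lemma~\ref{lem:sweep} gives part (2).

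For part (1), let $D\subset U$ be a disk bounded by $d^1$. Take a short subarc of $d^1$ containing the point $d^1\cap\mu$, and push its interior into $D$ to obtain an arc $t$. Since $t$ is boundary parallel, $(\tau_1\cup t,\tau_2,\tau_3)$ is again a tunnel triple in $E$. We use a superscript $+$ for the objects associated to it. Choose the curves $\nu$ and $\nu'$ for this larger triple. They serve for the original triple as well.

The arc $t$ cuts $D$ into two disks in $U^+$. Let $v$ be the boundary of the small one and $d^*$ the boundary of the other. By~\eqref{eq:disk}, both curves bound in $B^+$ and $C^+$. Each crosses the meridian $u$ of $t$ once. The curve $v$ satisfies the hypotheses of Lemma~\ref{lem:trivialarc}, so Lemma~\ref{lem:sweep} gives
$$\GG_n^+\cong\GG_0^+.$$

The curve $d^*$ misses $\mu$, and $\Omega^+$ is supported away from $\mu\cup u$. Hence $(\Omega^+)^nd^*$ misses $\mu$ and crosses $u$ once. By~\eqref{eq:invariance}, it bounds in $B^+$ and in $C_n^+$, and therefore also in $T_\mu^eC_n^+$. Since $u$ bounds in $A^+$, Lemma~\ref{lem:destab} applies. Passing to the quotient by $u$ removes the extra 1--handle from $A^+$ and fills $N(t)$ back into $B^+$ and $C^+$. This operation commutes with the twists about $\mu$, $\nu$, and $\nu'$. Thus
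$$\GG_n^+\cong(A,B,T_\mu^eC_n)\#\St_\alpha=\GG_n\#\St_\alpha$$
for every $n$. We conclude that $\GG_n\#\St_\alpha\cong\GG_0\#\St_\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:twist}]
Combine Theorems~\ref{thm:standard} and~\ref{thm:twist}. For the torus knots, write $[K]=p[\delta]+q[\eps]$ in $H_1(S)$, with $q=rp\pm1$. A curve in the class $[\delta]+r[\eps]$ can be chosen to cross each of $K$ and $\eps$ once.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
The torus knots covered by Corollary~\ref{coro:twist} include all $T_{2,2r+1}$ and all $T_{p,p+1}$. For each of them, and for every $n$, the genus four diagram $\GG_n$ is standard. These destabilizations are not inherited from the doubly pointed diagram. For instance, the group of the 2--twist-spun trefoil is not cyclic. The group of a 2--knot in 1--bridge position is generated by $k_i+1$ elements for each $i$, and $g=k_1+k_2+k_3$ in $S^4$. So the genus three diagram $\DD_2$ for this 2--knot has minimal genus.
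\end{example}

\begin{example}
Morimoto, Sakuma, and Yokota found knots of tunnel number one that have no genus one doubly pointed Heegaard diagram~\cite{MSY96}. For these knots, a marked diagram of genus two has minimal genus. All of the resulting genus seven diagrams $\GG_n$ are standard.
\end{example}

\begin{example}
Let $M=S^1\times S^2$ and $K=S^1\times\{pt\}$. The exterior $E$ is a solid torus in which $\mu$ bounds a disk. So the spin of $M$ is obtained from $\partial(E\times D^2)=S^1\times S^3$ by surgery on a trivial circle, and the spin of $K$ is the belt sphere. Gluck surgery turns $(S^1\times S^3)\#(S^2\times S^2)$ into $(S^1\times S^3)\#(S^2\widetilde\times S^2)$. Thus the twists in Theorem~\ref{thm:spun} cannot be omitted in general.
\end{example}

\begin{example}
By Theorems~\ref{thm:spun} and~\ref{thm:twist}(1), the result of Gluck surgery on the $n$--twist-spin of $(M,K)$ does not depend on $n$ and admits a $(3h;h,h,h)$--trisection. This manifold has Euler characteristic two and fundamental group $\pi_1(M)$. Any trisection of it therefore satisfies
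$$g=k_1+k_2+k_3\geq3\,\mathrm{rank}\,\pi_1(M);$$
compare~\cite{CT19}. If $\pi_1(M)$ has rank $h$, then the trisection genus is exactly $3h$. This applies to every knot with a genus one diagram in a lens space other than $S^3$. So the genus in Theorem~\ref{thm:spun} is optimal.
\end{example}

We end with the case that remains. By Corollary~\ref{coro:twist}, a negative answer would give a non-standard trisection of $S^4$ that becomes standard after a single stabilization.

\begin{question}\label{q:last}
Is $\GG_n$ standard for every $n\neq0$ and every doubly pointed Heegaard diagram of a knot in $S^3$? In particular, is $\GG_2$ standard for a genus one diagram of the figure-eight knot?
\end{question}

\end{document}
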